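\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\bstr}{\underline{str}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Strength and border strength]%
{The strength of a polynomial is not bounded\\ in terms of its border strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69 (13A02, 55M20)}

\begin{document}

\begin{abstract}
  We show that a complex form which is a limit of sums of three reducible
  forms may itself require arbitrarily many reducible summands. Thus no
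  function of the border strength alone bounds the strength.
\end{abstract}

\maketitle

\section*{Introduction}

\citet{Sch85}, in number theory, and \citet{AH20}, in their proof of Stillman's
conjecture, measure a homogeneous polynomial by the number of reducible
polynomials that must be added up to obtain it. This number, the
\emph{strength}, can jump up in a limit, but the largest jump exhibited so far
is a jump by one. We show here that the jump can be arbitrarily large, already
for limits of polynomials of strength three.

Let $f\in\C[x_1,\dotsc,x_n]$ be a form of degree~$d\geq2$. Its
strength~$\str(f)$ is the least~$s$ such that
\[ f = g_1h_1+\dotsb+g_sh_s \]
for some forms~$g_i$ and~$h_i$ of positive degree. Its \emph{border
strength}~$\bstr(f)$ is the least~$r$ such that~$f$ is a limit of forms of
degree~$d$ and strength at most~$r$.

\citet[Example~2]{BDE19} asked whether the two numbers always agree.
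\citet{BBOV22} found a quartic of strength~$4$ and border strength at most~$3$,
and \citet{BD26} found forms of strength~$r+1$ and border strength at most~$r$
for every~$r\geq2$. In the other direction, the strength is bounded in terms of
the border strength \emph{and the degree} \citep{BDES23,BDLZ25}. Over~$\C$, one
has
\begin{equation}\label{eq:upper}
  \str(f)\leq 2(d-1)\bstr(f).
\end{equation}
Indeed, \citet[Theorem~1.4]{KLP21} prove that the codimension~$c$ of the
singular locus of~$f$ satisfies $c/2\leq\str(f)\leq(d-1)c$, and $c\leq 2r$ is a
closed condition. \citet{CZ26} showed that the degree is needed in the
comparison with~$c$: the determinant of prime size~$p$ has~$c=4$ and
strength~$p$. Their obstruction is a Chern class. It is compatible with
specialization, so it bounds the border strength as well and does not separate
the two notions.

We settle the remaining question, whether the strength is bounded in terms of
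the border strength alone. The forms and their approximations are built
in~\S\ref{sec:constr}. The main difficulty is to find a lower bound for the
strength that does \emph{not} apply to the border strength, and this is done
in~\S\ref{sec:lower}.

\begin{theorem}\label{thm:main}
  Let $s\geq3$ and $d\geq(2s)^{2s}$ be integers. In sufficiently many
  variables, there exist:
  \begin{itemize}
    \item a form of degree~$d$ with border strength at most~$3$ and strength
      exactly~$s$;
    \item for every~$q\geq1$, a form of degree~$d$ with border strength at
      most~$3q$ and strength at least~$qs/2$.
  \end{itemize}
\end{theorem}

In particular, the best constant that can replace~$2(d-1)$ in~\eqref{eq:upper}
is at least $(\frac16-o(1))\log d/\log\log d$. By the second item, a constant
of this order is still needed if one only considers forms of large strength.
We do not determine the exact order of growth, nor whether forms of border
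strength~$2$ have bounded strength. The theorem has no counterpart for the
partition rank of tensors, which is bounded in terms of the border partition
rank whatever the order of the tensor.\footnote{A tensor of border partition
rank at most~$r$ is a limit of sums of~$r$ products along~$r$ fixed
bipartitions of the tensor factors. Merging the factors that none of these
bipartitions separates gives a tensor of order at most~$2^r$ and border
partition rank at most~$r$. The bound of \citet[Theorem~1.14]{BDLZ25} for
tensors of fixed order applies to it.}

\section{Construction of forms of small border strength}
\label{sec:constr}

We work in \emph{weighted} polynomial rings, whose variables have arbitrary
positive degrees, and return to ordinary forms in Lemma~\ref{lem:transfer}.
A form is a homogeneous element. Strength and border strength are defined as
before. Note that a form of degree~$d$ has strength at most~$r$ if and only if
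it lies in an ideal generated by~$r$ forms of positive degree less than~$d$.

Fix a prime~$p$ and an integer~$k\geq1$, and let $m=p^k$. Let~$A$ be the
polynomial ring over~$\C$ in the variables $u_j$, $a_0$, $b_0$, $a_{j,l}$
and~$b_{j,l}$, for $1\leq j\leq k$ and $1\leq l\leq p-1$, with the positive
degrees
\[
  \deg u_j=p^j,\qquad \deg a_0=\deg b_0=m,\qquad
  \deg a_{j,l}=\deg b_{j,l}=m-lp^{j-1}.
\]
Let $y_1,\dotsc,y_k$ be auxiliary variables, with $\deg y_j=p^{j-1}$. The
polynomials
\[
  P(y)=a_0+\sum_{j,l}a_{j,l}\,y_j^l
  \quad\text{and}\quad
  Q(y)=b_0+\sum_{j,l}b_{j,l}\,y_j^l
\]
are homogeneous of degree~$m$. With a parameter~$t$ of degree~$0$, consider the
graded algebra
\[
  B=A[t][y_1,\dotsc,y_k]\big/
  \big(y_1^p-u_1-ty_2,\ \dotsc,\ y_{k-1}^p-u_{k-1}-ty_k,\ y_k^p-u_k\big).
\]
When~$t\neq0$, the variables $y_2,\dotsc,y_k$ can be eliminated and a single
equation in~$y_1$ remains. When~$t=0$, we get~$k$ independent cyclic covers.
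For~$k=2$ this is the degeneration of a hypersurface to a cyclic cover due to
\citet{Mor75}. We iterate it, as is done when a plane branch is degenerated to
a monomial curve \citep{GT00}.

For a monomial order that refines the ordinary degree in~$y$, the relations
of~$B$ are monic with pairwise coprime leading monomials~$y_j^p$. They form a
Gröbner basis, so~$B$ is a free $A[t]$-module of rank~$m$, with basis the
monomials in~$y$ whose exponents are all less than~$p$.
For $\lambda\in\{0,\dotsc,m\}$, let $N_\lambda(t)\in A[t]$ be the norm
of~$P+\lambda Q$, that is, the determinant of the multiplication
by~$P+\lambda Q$ on~$B$. This endomorphism raises degrees by~$m$, so
$N_\lambda(t)$ is homogeneous of degree~$m^2$.

\begin{lemma}\label{lem:ideal}
  For every $\tau\in\C\setminus\{0\}$, the forms
  $N_0(\tau),\dotsc,N_m(\tau)$ lie in an ideal of~$A$ generated by three forms
  of degree~$m$. The forms $N_0(0),\dotsc,N_m(0)$ lie in the ideal
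  $(u_1,\dotsc,u_k,a_0,b_0)$.
\end{lemma}

\begin{proof}
  By the Cayley--Hamilton theorem, $N_\lambda(t)$ is a multiple
  of~$P+\lambda Q$ in~$B$. Let~$\tau\neq0$ and define elements of~$A$ by
  \[
    \eta_1=0,\qquad \eta_{j+1}=\tau^{-1}(\eta_j^p-u_j)\quad(1\leq j<k),\qquad
    \alpha=\eta_k^p-u_k.
  \]
  Then~$\eta_j$ is homogeneous of degree~$p^{j-1}$ and~$\alpha$ of degree~$m$.
  The substitution $t\mapsto\tau$, $y_j\mapsto\eta_j$ sends the first~$k-1$
  relations of~$B$ to~$0$ and the last one to~$\alpha$. It therefore defines a
  morphism of $A$-algebras $B\to A/(\alpha)$, and it follows that
  \[ N_\lambda(\tau)\in\big(\alpha,\ P(\eta),\ Q(\eta)\big)
     \quad\text{for all~$\lambda$.} \]
  Likewise, $t\mapsto0$, $y_j\mapsto0$ defines a morphism
  $B\to A/(u_1,\dotsc,u_k)$. It sends~$P$ to~$a_0$ and~$Q$ to~$b_0$, which
  gives the second claim.
\end{proof}

Let~$X$ be the complex affine space with coordinate ring~$A$. A point~$x\in X$
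specifies numbers~$u_j(x)$ and two polynomials $P_x,Q_x\in\C[y]$. Let
\[
  Z=\big\{x\in X \bigm| \exists\,\xi\in\C^k :
  \xi_j^p=u_j(x)\text{ for all~$j$, and }P_x(\xi)=Q_x(\xi)=0\big\}.
\]

\begin{lemma}\label{lem:zeros}
  Every common zero of $N_0(0),\dotsc,N_m(0)$ belongs to~$Z$.
\end{lemma}

\begin{proof}
  Let~$x$ be a common zero. For every~$\lambda$, the element $P_x+\lambda Q_x$
  is not invertible in the finite algebra
  $\C[y]/(y_1^p-u_1(x),\dotsc,y_k^p-u_k(x))$. So it vanishes at some
  solution~$\xi$ of the equations $\xi_j^p=u_j(x)$. There are at most~$m$
  solutions and there are $m+1$ values of~$\lambda$. Two values thus share the
  same~$\xi$, and then $P_x(\xi)=Q_x(\xi)=0$.
\end{proof}

Now fix integers $q\geq1$ and $d>2m^2$. Take~$q$ copies of the construction in
disjoint sets of variables, marked by a superscript~$(\nu)$ with
$1\leq\nu\leq q$. The coordinate ring of~$X^q$ is~$A^{\otimes q}$. We adjoin to
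it new variables~$c_\lambda^{(\nu)}$ of degree~$d-m^2$ and define forms of
degree~$d$ by
\begin{equation}\label{eq:F}
  F_t=\sum_{\nu=1}^q\sum_{\lambda=0}^m c_\lambda^{(\nu)}N_\lambda^{(\nu)}(t)
  \quad\text{and}\quad F=F_0.
\end{equation}

\begin{lemma}\label{lem:border}
  We have $\bstr(F)\leq3q$ and $\str(F)\leq q(k+2)$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:ideal}, for~$\tau\neq0$ the form~$F_\tau$ lies in an ideal
  generated by~$3q$ forms of degree~$m<d$, so $\str(F_\tau)\leq3q$. Since~$F_t$
  is a polynomial in~$t$, the form~$F_\tau$ tends to~$F$ when~$\tau\to0$. By
  the same lemma, $F$ lies in an ideal generated by~$q(k+2)$ variables of
  degree at most~$m$.
\end{proof}

Weighted examples give ordinary ones by a method of \citet[\S2]{BBOV22}, also
used by \citet[\S2]{BD26}. We recall the argument in the form that we need.

\begin{lemma}\label{lem:transfer}
  Let~$f$ be a form of finite strength in a weighted polynomial ring~$\C[v]$
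  with finitely many variables~$v_i$, of degrees~$w_i$. Let~$f_n$ be the
  ordinary form obtained by the substitution
  $v_i\mapsto x_{i,1}^{w_i}+\dotsb+x_{i,n}^{w_i}$. Then
  $\bstr(f_n)\leq\bstr(f)$ for all~$n$, and $\str(f_n)=\str(f)$ for all
  large~$n$.
\end{lemma}

\begin{proof}
  The substitution is a morphism of graded algebras, so it increases neither
  the strength nor the border strength.

  Let~$S$ be the graded ring whose elements of degree~$w$ are the possibly
  infinite linear combinations of monomials of degree~$w$ in the
  variables~$x_{i,n}$, $n\geq1$. Let~$S_+$ be its ideal of elements without
  constant term. By \citet[Theorems~1.1 and~1.2]{ESS19}, any set of homogeneous
  elements that maps to a basis of~$S_+/S_+^2$ generates~$S$ freely as a
  commutative $\C$-algebra. The elements $\varphi_i=\sum_n x_{i,n}^{w_i}$ are
  linearly independent modulo~$S_+^2$. This is clear in degree~$1$. In
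  degree~$w\geq2$, the truncations to finitely many variables of an element
  of~$S_+^2$ have bounded strength, so their singular loci have bounded
  codimension. This fails for a nontrivial linear combination of
  the~$\varphi_i$ of degree~$w$. Completing the~$\varphi_i$ to a basis, we
  obtain a graded morphism $\pi:S\to\C[v]$ with $\pi(\varphi_i)=v_i$.

  Let $r=\str(f)-1$ and assume that $\str(f_n)\leq r$ for infinitely many~$n$.
  One choice of the degrees of the factors then works for infinitely many~$n$,
  hence for all~$n$ by truncation. With these degrees, the identity
  $f(\varphi)=g_1h_1+\dotsb+g_rh_r$ in~$S$ is a countable system of polynomial
  equations in the coefficients of the~$g_i$ and the~$h_i$, and every finite
  subsystem has a solution. Since~$\C$ is algebraically closed and uncountable,
  the whole system has a solution \citep{Lan52}. Applying~$\pi$ gives
  $\str(f)\leq r$, a contradiction.
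\end{proof}

\section{There is no short decomposition}
\label{sec:lower}

A decomposition of~$F$ into~$\sigma$ products will give a subvariety of~$Z^q$
defined by~$\sigma$ homogeneous equations. Take~$q=1$ for simplicity.
If~$\sigma$ is small, this subvariety must pass through a point at which~$Z$
has several branches, permuted cyclically by a root of unity. We will see that
a variety with few equations is too highly connected to be spread
symmetrically over these branches.\footnote{Nothing similar happens
for~$t=\tau\neq0$. The solution~$y=\eta$ found in Lemma~\ref{lem:ideal} is a
polynomial function of~$u$, so it is fixed by every root of unity that
fixes~$u$.}

The connectivity statement is the homological form of a theorem of
\citet{Ham71}. No assumption is made on the dimension or on the singularities
of the variety, and we include the short proof.

\begin{lemma}\label{lem:link}
  Let $W\subset\C^M$ be the zero set of polynomials $h_1,\dotsc,h_\sigma$ that
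  vanish at the origin, with $1\leq\sigma\leq M-2$. Let~$K$ be the intersection
  of~$W$ with a small enough sphere centered at the origin. Then~$K$ is not
  empty and $\widetilde H^i(K;\Fp)=0$ for $0\leq i\leq M-\sigma-2$.
\end{lemma}

\begin{proof}
  We may assume that~$W\neq\C^M$. Let~$\Sigma$ be the sphere and~$D$ the open
  ball that it bounds. By the local conic structure of semialgebraic sets
  \citep[\S9.3]{BCR98}, the complement~$D\setminus W$ is homotopy equivalent
  to~$\Sigma\setminus K$. It is the union of the~$\sigma$ open sets
  $D\cap\{h_i\neq0\}$. These sets and their nonempty intersections are Stein
  manifolds of dimension~$M$, so their homology vanishes in degrees greater
  than~$M$ \citep{AF59}. By the Mayer--Vietoris sequence and induction on the
  number of open sets,
  \[ H_j(\Sigma\setminus K;\Fp)=0\quad\text{for } j\geq M+\sigma. \]
  The case $j=2M-1$ shows that~$K$ is not empty. Alexander duality identifies
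  $\widetilde H^i(K;\Fp)$ with $\widetilde H_{2M-2-i}(\Sigma\setminus K;\Fp)$,
  which gives the claim.
\end{proof}

For $e\geq1$, let~$V_e$ be the space of all families $z=(z_{\nu,i})$ of vectors
of~$\C^2$, indexed by $1\leq\nu\leq e$ and $i\in\Z/p$. It has dimension~$2pe$.
The group $G=\Z/p$ acts on it by shifting the index~$i$.

\begin{lemma}\label{lem:BU}
  Let $W\subset V_e$ be the zero set of~$\sigma$ polynomials. Assume that~$W$
  contains the origin and is stable under~$G$. Assume also that for
  every~$z\in W$ and every~$\nu$, there is an~$i$ such that $z_{\nu,i}=0$. Then
  $\sigma\geq e(p+1)$.
\end{lemma}

\begin{proof}
  Clearly~$\sigma\geq1$. Suppose that $\sigma<e(p+1)$ and let
  $\delta=e(p-1)\geq1$, so that $2pe-\sigma-2\geq\delta-1$. Let~$K$ be the
  intersection of~$W$ with a small sphere for the standard Hermitian norm. It
  is stable under~$G$. By Lemma~\ref{lem:link}, it is not empty and
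  \begin{equation}\label{eq:acyclic}
    \widetilde H^i(K;\Fp)=0\quad\text{for } 0\leq i\leq\delta-1.
  \end{equation}

  Let $U\subset\R^p$ be the hyperplane of vectors with coordinate sum zero.
  Define a $G$-equivariant map $\rho:K\to U^e$ by
  \[
    \rho(z)_{\nu,i}=\|z_{\nu,i}\|^2-\frac1p\sum_{i'\in\Z/p}\|z_{\nu,i'}\|^2.
  \]
  If $\rho(z)=0$, then for each~$\nu$ the~$p$ vectors~$z_{\nu,i}$ have the same
  norm. One of them is zero, so they all are, and~$z=0$ is not in~$K$.
  Thus~$\rho/\|\rho\|$ is an equivariant map from~$K$ to the unit
  sphere~$S^{\delta-1}$ of~$U^e$. The action of~$G$ on this sphere is free,
  because~$p$ is prime and no nonzero vector of~$U$ is fixed by~$G$.

  This contradicts the Borsuk--Ulam theorem in the cohomological version of the
  form given by \citet{Dol83}. Explicitly, consider the natural map in
  equivariant cohomology
  \[ H^\delta(BG;\Fp)\longrightarrow H^\delta_G(K;\Fp). \]
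  By~\eqref{eq:acyclic}, the rows $1,\dotsc,\delta-1$ of the Serre spectral
  sequence of $EG\times_GK\to BG$ vanish and the row~$0$ is~$H^*(BG;\Fp)$, so
  this map is injective. But it factors through
  $H^\delta_G(S^{\delta-1};\Fp)=H^\delta(S^{\delta-1}/G;\Fp)$, which is zero
  because $S^{\delta-1}/G$ is a manifold of dimension~$\delta-1$. This is
  impossible since $H^\delta(BG;\Fp)=\Fp$.
\end{proof}

The grading of~$A^{\otimes q}$ defines an action of~$\C^*$ on~$X^q$, in
which~$\omega$ multiplies each coordinate of degree~$w$ by~$\omega^w$. The
symmetries required by Lemma~\ref{lem:BU} come from the stabilizers of this
action.

\begin{lemma}\label{lem:count}
  Let $h_1,\dotsc,h_\sigma\in A^{\otimes q}$ be forms of positive degree whose
  common zero set~$W$ is contained in~$Z^q$. Then
  \[ \sigma+k\left\lfloor\frac{\sigma}{p+1}\right\rfloor\geq q(k+2). \]
\end{lemma}

\begin{proof}
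  The set~$W$ contains the origin and is stable under~$\C^*$. Let
  $T\subset X^q$ be the subspace on which all the coordinates~$a_{j,l}^{(\nu)}$
  and~$b_{j,l}^{(\nu)}$ vanish, and let $Y=W\cap T$. Since~$T$ has
  dimension~$q(k+2)$ and~$Y$ is not empty,
  \begin{equation}\label{eq:krull}
    \dim Y\geq q(k+2)-\sigma.
  \end{equation}
  On~$T$, the polynomials~$P^{(\nu)}$ and~$Q^{(\nu)}$ are the
  constants~$a_0^{(\nu)}$ and~$b_0^{(\nu)}$. These constants vanish on~$Y$
  because $Y\subset Z^q$. So the only coordinates that may be nonzero on~$Y$
  are the~$u_j^{(\nu)}$. Write $\mathbf u_j=(u_j^{(1)},\dotsc,u_j^{(q)})$ and
  \[ Y_j=Y\cap\{\mathbf u_1=\dotsb=\mathbf u_{j-1}=0\}, \]
  so that $Y_1=Y$ and $Y_{k+1}=\{0\}$.

  We claim that for $1\leq j\leq k$ and $x\in Y_j$, the
  vector~$\mathbf u_j(x)$ has at most $\sigma/(p+1)$ nonzero entries. After
  renumbering the copies, we may assume that the nonzero entries are the
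  first~$e$, with~$e\geq1$. Let $E\subset X^q$ be the affine subspace
  through~$x$ along which only the~$2pe$ coordinates
  \[
    a_0^{(\nu)},\quad b_0^{(\nu)},\quad a_{j,l}^{(\nu)},\quad b_{j,l}^{(\nu)}
    \qquad(1\leq\nu\leq e,\ 1\leq l\leq p-1)
  \]
  vary. On~$E$, and for~$\nu\leq e$, the polynomials~$P^{(\nu)}$
  and~$Q^{(\nu)}$ are arbitrary polynomials of degree less than~$p$ in the
  single variable~$y_j$. Choose a primitive $p$th root of unity~$\zeta$ and,
  for each~$\nu\leq e$, a $p$th root~$\xi_\nu$ of~$u_j^{(\nu)}(x)$. The~$p$
  numbers~$\zeta^i\xi_\nu$ are distinct. By Lagrange interpolation, the
  formulas
  \[
    z_{\nu,i}=\big(P^{(\nu)}(\zeta^i\xi_\nu),\ Q^{(\nu)}(\zeta^i\xi_\nu)\big)
  \]
  define an affine isomorphism $E\simeq V_e$ that sends~$x$ to the origin.
  Since $W\subset Z^q$, at each point of~$W\cap E$ and for each~$\nu\leq e$,
  one of the vectors~$z_{\nu,i}$ is zero.

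  Next, choose $\omega\in\C^*$ with $\omega^{p^{j-1}}=\zeta^{-1}$, so that
  $\omega^{p^j}=1$. Its action fixes the coordinates~$a_0^{(\nu)}$,
  $b_0^{(\nu)}$ and~$u_{j'}^{(\nu)}$ for $j'\geq j$, whose degrees are
  divisible by~$p^j$. It multiplies~$a_{j,l}^{(\nu)}$ and~$b_{j,l}^{(\nu)}$ by
  $\omega^{m-lp^{j-1}}=\zeta^l$. All the other coordinates vanish on~$E$.
  Therefore~$\omega$ preserves~$E$ and acts on it by the
  substitution~$y_j\mapsto\zeta y_j$ in~$P^{(\nu)}$ and~$Q^{(\nu)}$, that is,
  by the shift $i\mapsto i+1$. It also preserves~$W$. So Lemma~\ref{lem:BU}
  applies to~$W\cap E$ and gives $\sigma\geq e(p+1)$, as claimed.

  By the claim, the image of~$Y_j$ under~$\mathbf u_j$ lies in a finite union
  of coordinate subspaces of dimension at most $\lfloor\sigma/(p+1)\rfloor$.
  Every irreducible component of~$Y_j$ is stable under~$\C^*$, so it contains
  the origin. The fiber of~$\mathbf u_j$ over~$0$ in this component is thus
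  nonempty, and it is contained in~$Y_{j+1}$. By the theorem on the dimension
  of fibers,
  \[
    \dim Y_j\leq\dim Y_{j+1}+\left\lfloor\frac{\sigma}{p+1}\right\rfloor.
  \]
  Summing over~$j$ gives $\dim Y\leq k\lfloor\sigma/(p+1)\rfloor$, and we
  conclude with~\eqref{eq:krull}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $k=s-2$. By Bertrand's postulate, there is a prime~$p$ with
  $k<p\leq2k$. Then
  \[ 2m^2\leq2(2k)^{2k}<(2s)^{2s}\leq d, \]
  so the form~$F$ of~\eqref{eq:F} is defined for every~$q\geq1$. By
  Lemma~\ref{lem:border}, $\bstr(F)\leq3q$ and the strength~$\sigma$ of~$F$ is
  at most~$qs$.

  Write $F=g_1h_1+\dotsb+g_\sigma h_\sigma$ with $0<\deg h_i\leq d/2$. The
  variables~$c_\lambda^{(\nu)}$ have degree $d-m^2>d/2$, so the~$h_i$ belong
  to~$A^{\otimes q}$. Comparing the coefficients of~$c_\lambda^{(\nu)}$ shows
  that every~$N_\lambda^{(\nu)}(0)$ lies in the ideal $(h_1,\dotsc,h_\sigma)$
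  of~$A^{\otimes q}$. By Lemma~\ref{lem:zeros}, the common zero set of
  the~$h_i$ is contained in~$Z^q$, and Lemma~\ref{lem:count} gives
  \[ \sigma+k\left\lfloor\frac{\sigma}{p+1}\right\rfloor\geq qs. \]
  Since $k<p+1$, this implies $\sigma\geq qs/2$. When~$q=1$, the inequality
  $\sigma<s$ would give $\sigma\leq k+1\leq p$. The integer part would then be
  zero and we would get $\sigma\geq s$, which is absurd. So~$\sigma=s$ in this
  case.

  Finally, Lemma~\ref{lem:transfer} turns~$F$ into an ordinary form of
  degree~$d$ with the same strength~$\sigma$ and with border strength at
  most~$3q$. This proves both assertions.
\end{proof}

\raggedright
\end{document}
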